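\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def \Z {\mathbb{Z}}
\def \F {\mathbb{F}}
\def \G {\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{A solution of Kotzig's spectrum problems for cube systems and cube factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $d$-cube $Q_d$ is the Cartesian product of $d$ edges. In 1979 Kotzig asked for which $v$ the complete graph $K_v$ has a $Q_d$-decomposition, and for which $v$ it has a $Q_d$-factorization. For odd $d>1$, complete answers were known only for $d=3,5$ in the first problem and for $d=3$ in the second.

Using a doubling method resembling one which Buratti, Pasotti and Traetta applied to sun systems, we solve both problems for every $d$: the divisibility conditions are always sufficient. In fact, the dimension of the cubes can be prescribed separately for each factor.

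We also determine all $\lambda$-fold complete equipartite graphs having a $Q_d$-factorization.
\end{abstract}
\maketitle

\section{Introduction}
Graphs in this paper may have multiple edges. As usual, $K_v$ is the \emph{complete graph} of order $v$, and $K_{g\times h}$ is the \emph{complete equipartite graph} with $g$ parts of size $h$. Repeating every edge of a graph $K$ exactly $\lambda$ times gives the graph $\lambda K$. The \emph{$d$-cube} $Q_d$ has the binary $d$-tuples as its vertices, two of them being adjacent when they differ in exactly one position. It is $d$-regular and has $d2^{d-1}$ edges.

The notation $K=\G_1\oplus\cdots\oplus\G_t$ means that the edges of $K$ are partitioned by the subgraphs $\G_i$, which are then said to \emph{decompose} $K$. When all of them are $d$-cubes, they form a \emph{$Q_d$-system} of $K$. A \emph{$Q_d$-factor} is a spanning subgraph whose components are $d$-cubes. When $\G_i$ is a $Q_{d_i}$-factor for each $i$, we have a \emph{cube factorization of type $(d_1,\ldots,d_t)$}. This is a \emph{$Q_d$-factorization} if every $d_i$ equals $d$.

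Kotzig \cite{K79} asked for the orders $v>1$ such that $K_v$ has a $Q_d$-system, and for those such that $K_v$ has a $Q_d$-factorization. Counting degrees and edges shows that a $Q_d$-system requires
\begin{equation}\label{nec}\tag{$\ast$}
v\equiv 1 \pmod d\quad\text{and}\quad v(v-1)\equiv 0\pmod{d2^d}.
\end{equation}
The converse is known as Kotzig's conjecture (see \cite{BEMV,EV06}).

\begin{conj}\label{conj}
For all $d\geq1$ and $v>1$ satisfying \eqref{nec}, the graph $K_v$ has a $Q_d$-system.
\end{conj}

Kotzig \cite{K81} constructed a $Q_d$-system of $K_v$ for all $v\equiv1\pmod{d2^d}$, and this accounts for the odd orders. For even $v$, condition \eqref{nec} forces $d$ to be odd and $2^d$ to divide $v$. Here the conjecture was proved for $d=3$ in \cite{BEG} and for $d=5$ in \cite{BEMV}. For arbitrary odd $d$, El-Zanati and Vanden Eynden dealt with the powers of $2$ in \cite{EV00} and with an infinite arithmetic progression of even orders in \cite{EV06}. Wilson's theorem \cite{W} covers the orders that are sufficiently large in terms of $d$. To our knowledge, the conjecture has remained open for every odd $d\geq7$.

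Less is known about factorizations. Adams, Bryant and Maenhaut \cite{ABM} showed that $K_v$ has a $Q_3$-factorization exactly when $v\equiv16\pmod{24}$. For general $d$, the case where $v$ is a power of $2$ is contained in \cite{EV00}, and asymptotic existence follows from a theorem of Dukes and Ling \cite{DL}. The graphs $\lambda K_{g\times h}$ with a $Q_d$-factorization were determined by Wang \cite{Wang} for $d=3$ and by Do\u{g}an \cite{D} for $d=4$.

Our first result answers Kotzig's second question, in a stronger form where the factors need not be isomorphic.

\begin{thm}\label{main1}
Let $v>1$ and let $d_1,\ldots,d_t$ be positive integers. Then $K_v$ has a cube factorization of type $(d_1,\ldots,d_t)$ if and only if $d_1+\cdots+d_t=v-1$ and each $2^{d_i}$ divides $v$. In particular, $K_v$ has a $Q_d$-factorization if and only if $v\equiv0\pmod{2^d}$ and $v\equiv1\pmod d$.
\end{thm}

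Together with Kotzig's construction for odd orders, this answers his first question too.

\begin{thm}\label{main2}
Conjecture \ref{conj} is true.
\end{thm}

The same tools extend the results of \cite{D,Wang} to all dimensions.

\begin{thm}\label{main3}
Let $d,h,\lambda\geq1$ and $g\geq2$. Then $\lambda K_{g\times h}$ has a $Q_d$-factorization if and only if $gh\equiv0\pmod{2^d}$ and $\lambda(g-1)h\equiv0\pmod d$.
\end{thm}

Our strategy has a parallel in the work of Buratti, Pasotti and Traetta on sun systems \cite[Section 4]{BPT}. They regard a complete graph as a blown-up smaller graph, plus the edges inside the fibres. The blown-up part is decomposed into twin blocks $S,\overline S$, and a few of these are then altered so as to absorb the edges inside the fibres. In \cite{BPT} the fibres have size two. Here they are binary vector spaces, and the twins are entire cube factors. This treats all orders at once, so that no recursion is needed afterwards. The idea of obtaining cube factors from partitions into linearly independent sets comes from \cite{EV00,EV06}.

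Section 2 contains the necessary facts on such partitions. Twin factors are built in Section 3, and they are altered in Section 4. Theorems \ref{main1} and \ref{main2} are proved in Section 5, and Theorem \ref{main3} in Section 6.

\section{Preliminaries}
Throughout, $n\geq 1$ is an integer, $m=2\ell+1$ is a positive odd integer, and $[a,b]$ is the set of integers $x$ with $a\leq x\leq b$. We put $V=\F_2^n$ and $V^*=V\setminus\{0\}$, and we write $e_1,\ldots,e_n$ for the standard basis. \emph{Independent} always means linearly independent.

A \emph{list} is a multiset, and sizes, unions and differences of lists respect multiplicities. The list $\mu E$ consists of $\mu$ copies of $E$. For a subspace $W$, we write $|E\cap W|$ for the number of terms of $E$ lying in $W$.

All factors will have vertex set $G=\Z_m\times V$. For $a\in\Z_m\setminus\{0\}$ and $u\in V$, let $\langle a,u\rangle$ be the graph with edges
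\[
\{(x,w),(x+a,w+u)\},\qquad (x,w)\in G.
\]
It is $2$-regular because $m$ is odd. For $u\in V^*$, let $I(u)$ be the $1$-factor which joins each $(x,w)$ to $(x,w+u)$. We extend both symbols to lists by
\[
\langle a,E\rangle=\bigoplus_{u\in E}\langle a,u\rangle,\qquad I(E)=\bigoplus_{u\in E}I(u).
\]
Sorting the edges of the complete graph on $G$ by their differences, we get
\begin{equation}\label{Kv}
K_{2^nm}=I(V^*)\oplus\langle1,V\rangle\oplus\cdots\oplus\langle\ell,V\rangle.
\end{equation}

The following observation is standard (see \cite{EV00}).

\begin{lem}\label{cube}
If $D\subseteq V$ is an independent set of size $d\geq1$, then $I(D)$ is a $Q_d$-factor.
\end{lem}
\begin{proof}
Let $D=\{u_1,\ldots,u_d\}$. The map $(z_1,\ldots,z_d)\mapsto(x,w+\sum z_iu_i)$ is an isomorphism from $Q_d$ to the component containing $(x,w)$.
\end{proof}

We call a list $E$ of vectors \emph{flexible} if, whenever $k_1,\ldots,k_t\in[0,n]$ have sum $|E|$, it can be partitioned into independent sets of sizes $k_1,\ldots,k_t$. The empty list is flexible. To recognize flexible lists we use the matroid partition theorem of Edmonds and Fulkerson.

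\begin{thm}[\cite{EF}]\label{EF}
Let $M_1,\ldots,M_t$ be matroids on a finite set $E$, with rank functions $r_1,\ldots,r_t$. There is a partition of $E$ into possibly empty sets $E_1,\ldots,E_t$, with $E_i$ independent in $M_i$, if and only if $|X|\leq\sum_i r_i(X)$ for every $X\subseteq E$.
\end{thm}

For $n\geq2$ we put $\theta_n=\frac{n-2}{2n-2}$. Thus $\theta_4=\frac13$, while $\theta_n\geq\frac38$ for $n\geq5$. It follows that
\begin{equation}\label{theta}
\theta_4(2^4-1)=5,\qquad \theta_n(2^n-1)\geq 2n-1\quad\text{for } n\geq5.
\end{equation}

\begin{lem}\label{flex}\

\begin{enumerate}
\item A list $E$ is flexible if $|E\cap W|\leq\frac{\dim W}{n}|E|$ for every subspace $W$ of $V$.
\item Let $U$ be a subspace of $V$, let $P=V\setminus U$ and let $\mu\geq0$ be an integer. Then $\mu P$ is flexible. If $n\geq2$, it remains flexible after deleting any $\theta_n\mu|P|$ or fewer of its terms.
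\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $k_1,\ldots,k_t\in[0,n]$ have sum $|E|$. Let $M_i$ be the matroid on the terms of $E$ whose independent sets are the linearly independent sets of size at most $k_i$. If a sublist $X$ spans a space of dimension $j$, then
\[
|X|\leq\frac jn\sum_i k_i\leq\sum_i\min\{k_i,j\}=\sum_i r_i(X).
\]
Theorem \ref{EF} partitions $E$ into independent sets $E_i$ with $|E_i|\leq k_i$. Since $\sum k_i=|E|$, equality holds for all $i$.

(2) Let $E$ be one of the lists in question. We verify the inequality in (1) for a subspace $W$ of dimension $j$. It is trivial for $j=0$ and $j=n$, so let $1\leq j\leq n-1$. From $|U\cap W|\geq|U||W|/|V|$ we get $|P\cap W|\leq2^{j-n}|P|$. Since $2^j/j\leq2^{n-1}/(n-1)$, we conclude that
\[
|E\cap W|\leq 2^{j-n}\mu|P|\leq\frac{j}{2n-2}\,\mu|P|=\frac jn(1-\theta_n)\mu|P|\leq\frac jn|E|.\qedhere
\]
\end{proof}

The zero vector belongs to no independent set, so the graphs $\langle a,0\rangle$ will need separate treatment. With this in mind, for $k\in[1,n]$ we define
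\[
Z_k=\{0,e_1,\ldots,e_{k-1}\}+\{0,e_k\},\qquad R_k=V\setminus Z_k.
\]
These sets have sizes $2k$ and $2^n-2k$, respectively.

\begin{lem}\label{Rk}
The set $R_k$ is flexible for every $k\in[1,n]$.
\end{lem}
\begin{proof}
For $k\leq2$ the set $Z_k$ is a subspace, and Lemma \ref{flex}(2) applies. In general, $R_k$ arises from $V^*$ by deleting $2k-1$ vectors. By \eqref{theta}, the same lemma therefore applies when $n\geq5$ or $(n,k)=(4,3)$. If $n=k=3$, then $R_k$ is itself an independent set of size $2$.

Finally, let $n=k=4$, so that $|R_k|=8$. Every hyperplane contains at least two vectors of the subspace $\{0,e_1,e_4,e_1+e_4\}\subseteq Z_4$. Hence a subspace of dimension $1$, $2$ or $3$ contains at most $1$, $3$ or $6$ vectors of $R_4$, respectively, and Lemma \ref{flex}(1) applies.
\end{proof}

Flexible lists can be joined together, provided that we may move them by linear automorphisms.

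\begin{lem}\label{join}
Let $E_0,E_1,\ldots,E_\alpha$ be flexible lists, and let $d_1,\ldots,d_t\in[1,n]$ have sum $N=\sum_i|E_i|$. There exist $\varphi_1,\ldots,\varphi_\alpha\in GL(V)$ such that
\[
E_0\cup\varphi_1(E_1)\cup\cdots\cup\varphi_\alpha(E_\alpha)
\]
has a partition into independent sets $D_1,\ldots,D_t$ with $|D_j|=d_j$. Moreover, if $E_0$ is empty and $d_1\leq|E_1|$, then $D_1$ can be any given independent set of size $d_1$.
\end{lem}
\begin{proof}
Cut $[1,N]$ into consecutive intervals $X_0,\ldots,X_\alpha$ with $|X_i|=|E_i|$, and also into consecutive intervals $Y_1,\ldots,Y_t$ with $|Y_j|=d_j$. By flexibility, $E_i$ has a partition into independent sets $E_{i1},\ldots,E_{it}$ with $|E_{ij}|=|X_i\cap Y_j|$.

Let $\varphi_0$ be the identity. We choose $\varphi_1,\varphi_2,\ldots$ in turn so that, for all $j$, the list
\[
D_{ij}=\varphi_0(E_{0j})\cup\cdots\cup\varphi_i(E_{ij})
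\]
is independent. At step $i$, the choice matters only for those $j$ for which $D_{i-1,j}$ and $E_{ij}$ are both non-empty. Then $Y_j$ contains the first element of $X_i$, so there is at most one such $j$. As $d_j\leq n$, we can extend $D_{i-1,j}$ to an independent set by $|E_{ij}|$ further vectors. We take for $\varphi_i$ an automorphism carrying $E_{ij}$ onto these vectors. At the end we put $D_j=D_{\alpha j}$.

Under the additional assumptions, $D_1=\varphi_1(E_{11})$ and the choice of $\varphi_1$ is unrestricted. This proves the last claim.
\end{proof}

\section{Constructing twin cube factors}
In this section we factorize sums of graphs $\langle a,u\rangle$. Every function $c:V\to\Z_m$ defines a permutation
\[
\tau_c:(x,w)\mapsto(x+c(w),w)
\]
of $G$. The edges of $\tau_c(I(u))$ are the pairs $\{(x,w),(x+c(w+u)-c(w),w+u)\}$. On the other hand, for $u\neq0$, the neighbours of $(x,w)$ in $\langle a,u\rangle$ are $(x+a,w+u)$ and $(x-a,w+u)$. Thus, for $u\neq0$ and $a\neq0$, we have the following two rules:
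\begin{align}
c(w+u)-c(w)\in\{a,-a\}\ \text{for all } w&\ \Longrightarrow\ \tau_c(I(u))\oplus\tau_{-c}(I(u))=\langle a,u\rangle,\label{rule1}\\
c(w+u)=c(w)\ \text{for all } w&\ \Longrightarrow\ \tau_c(I(u))=\tau_{-c}(I(u))=I(u).\label{rule2}
\end{align}
The factors $\tau_c(I(D))$ and $\tau_{-c}(I(D))$ play the role of the twin suns of \cite{BPT}.

\begin{lem}\label{twin}
Let $D=\{u_1,\ldots,u_d\}$ be an independent set of size $d\geq 1$, and let $a_1,\ldots,a_d\in\Z_m\setminus\{0\}$. Then $\bigoplus_{i=1}^d\langle a_i,u_i\rangle$ decomposes into two $Q_d$-factors.
\end{lem}
\begin{proof}
Choose linear forms $f_1,\ldots,f_d$ on $V$ with $f_i(u_i)=1$ and $f_i(u_j)=0$ for $i\neq j$. Let $c(w)$ be the sum of the $a_i$ over all $i$ with $f_i(w)=1$. Then $c(w+u_i)-c(w)\in\{a_i,-a_i\}$ for all $w$ and $i$. By \eqref{rule1}, our graph is $\tau_c(I(D))\oplus\tau_{-c}(I(D))$. Both summands are $Q_d$-factors by Lemma \ref{cube}.
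\end{proof}

The next lemma takes care of the zero vector.

\begin{lem}\label{zero}
Let $a\in\Z_m\setminus\{0\}$, $k\in[1,n]$ and $\varphi\in GL(V)$. Then $\langle a,\varphi(Z_k)\rangle$ decomposes into four $Q_k$-factors.
\end{lem}
\begin{proof}
Using the permutation $(x,w)\mapsto(x,\varphi(w))$, we may assume that $\varphi$ is the identity. Let $\Omega$ be the graph on $Y=\Z_m\times\{0,e_k\}$ in which two vertices are adjacent when their first coordinates differ by $\pm a$.

We first decompose $\Omega$ into four $1$-factors. Let $q\geq3$ be the order of $a$. A component of $\Omega$ has vertices $y_i,y'_i$ $(i\in\Z_q)$, and each of $y_i,y'_i$ is joined to each of $y_{i+1},y'_{i+1}$. Remove the Hamilton cycle
\[
(y_0,y_1,\ldots,y_{q-1},y'_0,y'_{q-1},\ldots,y'_1)
\]
from this component. The edges $\{y_i,y'_{i+1}\}$ and $\{y'_i,y_{i+1}\}$, for $i\in[1,q-2]$, form two disjoint paths from $\{y_1,y'_1\}$ to $\{y_{q-1},y'_{q-1}\}$. The other remaining edges join $y'_0$ to $y_1,y'_1$ and $y_0$ to $y_{q-1},y'_{q-1}$. So what remains is a second Hamilton cycle. Both cycles have even length, which gives the four $1$-factors.

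Now let $H$ be the span of the $e_i$ with $i\neq k$, identify $G$ with $Y\times H$, and put $D=\{0,e_1,\ldots,e_{k-1}\}\subseteq H$. The edges of $\langle a,Z_k\rangle$ are the pairs
\[
\{(y,z),(y',z+u)\},\qquad \{y,y'\}\text{ an edge of }\Omega,\ z\in H,\ u\in D.
\]
Fix $\{y,y'\}$ and identify $\{y,y'\}\times H$ with $\F_2\times H$. The edges lying over $\{y,y'\}$ join precisely the vertices whose difference is in $\{1\}\times D$. This is an independent set of size $k$, so, as in Lemma \ref{cube}, these edges form disjoint $k$-cubes covering $\{y,y'\}\times H$. Hence the edges lying over each $1$-factor of $\Omega$ form a $Q_k$-factor.
\end{proof}

Combining these two lemmas gives our main construction.

\begin{prop}\label{long}
Let $\G_0=\bigoplus_{i=1}^N\langle a_i,u_i\rangle$, where $N\geq0$ and the list $E=(u_1,\ldots,u_N)$ is flexible. Let $b_1,\ldots,b_\alpha\in\Z_m\setminus\{0\}$, and let $k_1,\ldots,k_\alpha,d_1,\ldots,d_t\in[1,n]$, where $\alpha,t\geq0$, satisfy
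\[
2\sum_{i=1}^\alpha k_i+\sum_{j=1}^t d_j=N+\alpha2^n.
\]
Then $\G_0\oplus\langle b_1,V\rangle\oplus\cdots\oplus\langle b_\alpha,V\rangle$ decomposes into four $Q_{k_i}$-factors for each $i$ and two $Q_{d_j}$-factors for each $j$.

Moreover, suppose that $N=0$, $t\geq1$, $n\geq3$ and $d_1<n$. Then we can require the two factors associated with $d_1$ to have union $\langle b_1,T\rangle$, for any given independent set $T$ of size $d_1$.
\end{prop}
\begin{proof}
The sets $R_{k_i}$ are flexible by Lemma \ref{Rk}, and $\sum d_j=|E|+\sum|R_{k_i}|$. Apply Lemma \ref{join} to $E,R_{k_1},\ldots,R_{k_\alpha}$ to obtain automorphisms $\varphi_i$ and independent sets $D_j$.

By Lemma \ref{zero}, each $\langle b_i,\varphi_i(Z_{k_i})\rangle$ yields four $Q_{k_i}$-factors. The rest of the graph is $\G_0\oplus\bigoplus_i\langle b_i,\varphi_i(R_{k_i})\rangle$. It has one summand of the form $\langle a,u\rangle$ for each term $u$ of $D_1\cup\cdots\cup D_t$. By Lemma \ref{twin}, the summands belonging to $D_j$ yield two $Q_{d_j}$-factors.

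Under the additional assumptions we have $\alpha\geq1$ and $d_1\leq n-1\leq2^n-2n\leq|R_{k_1}|$. The proof of Lemma \ref{join} then lets us take $D_1=T\subseteq\varphi_1(R_{k_1})$.
\end{proof}

\section{Absorbing the edges inside the fibres}
In general, the degree of $I(V^*)$ is not a sum of the dimensions we wish to use. We therefore enlarge a pair of twin factors by adding some of the $1$-factors $I(u)$ to each of them.

\begin{lem}\label{absorb}
Let $a\in\Z_m\setminus\{0\}$ and let $f$ be a linear form on $V$. Suppose that $T\subseteq f^{-1}(1)$ and $S_1,S_2\subseteq f^{-1}(0)$, and that $T\cup S_1$ and $T\cup S_2$ are independent sets of size $d$. Then $\langle a,T\rangle\oplus I(S_1)\oplus I(S_2)$ decomposes into two $Q_d$-factors.
\end{lem}
\begin{proof}
Let $c(w)=a$ if $f(w)=1$, and $c(w)=0$ otherwise. Rule \eqref{rule1} applies to the vectors of $T$, and rule \eqref{rule2} to those of $S_1$ and $S_2$. So the required factors are $\tau_c(I(T\cup S_1))$ and $\tau_{-c}(I(T\cup S_2))$.
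\end{proof}

We now make an explicit choice of these sets, with $S_1$ and $S_2$ disjoint. A vector is called \emph{odd} or \emph{even} according to the parity of its number of non-zero coordinates.

\begin{lem}\label{sets}
Let $n\geq3$ and $1\leq s<d\leq n$, with $(n,s)\neq(3,2)$. Put $T=\{e_{s+1},\ldots,e_d\}$. There is a set $S\subseteq V^*$ of size $2s$ such that
\begin{enumerate}
\item $\langle a,T\rangle\oplus I(S)$ decomposes into two $Q_d$-factors for every $a\in\Z_m\setminus\{0\}$;
\item $V^*\setminus S$ is flexible;
\item all vectors of $S$ are odd, unless $(n,s)=(4,3)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f(w)$ be the sum of the last $n-s$ coordinates of $w$, and let $z=e_1+e_2+e_3+e_4$ when $n\geq4$. Take $S=S_1\cup S_2$, where $S_1=\{e_1,\ldots,e_s\}$ and
\[
S_2=\begin{cases}
\{e_i+e_{n-1}+e_n\mid i\in[1,s]\} & \text{if } s\leq n-2,\\
\{z+e_i\mid i\in[1,4]\}\cup\{e_1+e_2+e_i\mid i\in[5,s]\} & \text{if } s=n-1\geq4,\\
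\{e_1+e_2,\ e_1+e_3,\ e_1+e_2+e_3\} & \text{if } s=n-1=3.
\end{cases}
\]
The sets $S_1$ and $S_2$ are disjoint subsets of $f^{-1}(0)$, we have $T\subseteq f^{-1}(1)$, and (3) is clear. Projection on the first $s$ coordinates maps each of $S_1,S_2$ onto a basis of $\F_2^s$. In the second case this holds because the four vectors $z+e_i$ have sum $z$. The same projection sends the independent set $T$ to zero. Thus $T\cup S_1$ and $T\cup S_2$ are independent, and (1) follows from Lemma \ref{absorb}.

If $n\geq5$, or if $n=4$ and $s\leq2$, then (2) follows from \eqref{theta} and Lemma \ref{flex}(2). In the two remaining cases we use Lemma \ref{flex}(1). For $(n,s)=(3,1)$, the set $V^*\setminus S$ has five vectors, and a subspace of dimension $1$ or $2$ contains at most $1$ or $3$ of them, respectively. For $(n,s)=(4,3)$, it is the set $f^{-1}(1)\cup\{e_2+e_3\}$ of nine vectors, and a subspace of dimension $1$, $2$ or $3$ contains at most $1$, $3$ or $5$ of them, respectively.
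\end{proof}

In the excluded case $(n,s)=(3,2)$, we shall enlarge two pairs of twins instead of one.

\begin{lem}\label{three}
Let $n=3$ and $a\in\Z_m\setminus\{0\}$.
\begin{enumerate}
\item For distinct $p,q\in V^*$, the graph $\langle a,V\rangle\oplus I(\{p,q\})$ decomposes into six $Q_3$-factors.
\item If $P$ is $V^*$ or the set of odd vectors, then $\langle a,P\rangle\oplus I(P)$ has a $Q_3$-factorization.
\end{enumerate}
\end{lem}
\begin{proof}
Call $T=\{u,u+p+q\}$ a \emph{mate} of $\{p,q\}$ if $u$ is outside the span $W$ of $p$ and $q$. In this case $T\cup\{p\}$ and $T\cup\{q\}$ are bases. Applying Lemma \ref{absorb} to the form with kernel $W$, we see that $\langle a,T\rangle\oplus I(\{p,q\})$ decomposes into two $Q_3$-factors.

(1) Choose a mate $T$ of $\{p,q\}$. Since $R_3$ is an independent set of size $2$, we have $T=\varphi(R_3)$ for some $\varphi\in GL(V)$. The other four factors come from $\langle a,\varphi(Z_3)\rangle$, by Lemma \ref{zero}.

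(2) We write vectors as binary strings. The odd vectors split into the sets $\{100,010\}$ and $\{001,111\}$, each of which is a mate of the other. For $P=V^*$, we use the following partitions in $I(P)$ and in $\langle a,P\rangle$, respectively:
\begin{align*}
P&=\{110,101\}\cup\{011,111\}\cup\{100,010,001\},\\
P&=\{100,111\}\cup\{010,110\}\cup\{001,101,011\}.
\end{align*}
Each pair in the second line is a mate of the pair above it. The two triples are bases, so they are covered by Lemmas \ref{cube} and \ref{twin}.
\end{proof}

\section{Cube factorizations of $K_v$}
We can now solve Kotzig's two problems, beginning with the one on factorizations.

\begin{proof}[Proof of Theorem \ref{main1}]
A $Q_{d_i}$-factor is $d_i$-regular and its components have order $2^{d_i}$, so the conditions are necessary. Assume that they hold, and write $v=2^nm$ with $m=2\ell+1$. Then every $d_i$ lies in $[1,n]$, and
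\begin{equation}\label{sum}
d_1+\cdots+d_t=2^n-1+\ell2^{n+1}.
\end{equation}
We use the decomposition \eqref{Kv}.

If $n\leq2$, then $V=Z_n$, and each $\langle a,V\rangle$ has a $Q_n$-factorization by Lemma \ref{zero}. For $n=1$ the graph $I(V^*)$ is a $Q_1$-factor, and we are done. For $n=2$ it is the sum of a $Q_1$-factor and a $Q_2$-factor, so we obtain the type $(1,2,\ldots,2)$. All other admissible types arise from this one by splitting $Q_2$-factors into pairs of $Q_1$-factors. From now on, let $n\geq3$.

By a \emph{pair} or a \emph{quadruple} we mean two or four equal terms of the list $(d_1,\ldots,d_t)$. The list contains $\ell$ disjoint quadruples. Otherwise, removing at most $\ell-1$ quadruples would leave each value at most three times, and the sum of the list would be at most
\[
4n(\ell-1)+3\,\frac{n(n+1)}2\leq2^{n+1}(\ell-1)+3(2^n-1)=2^n-3+\ell2^{n+1},
\]
contrary to \eqref{sum}. Choose $\ell$ disjoint quadruples whose values $k_1,\ldots,k_\ell$ have the largest possible sum.

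Next, divide the other terms into pairs, with values $p_1,\ldots,p_r$, and a list $A$ whose sum $\sigma$ is at most $2^n-1$. This can be done: pairing off as many terms as possible leaves distinct values, whose sum is at most $n(n+1)/2\leq2^n-1$. Among all such divisions, choose one with $\sigma$ as large as possible. By \eqref{sum}, $\sigma$ is odd, so $2^n-1-\sigma=2s$ for an integer $s\geq0$. We have
\begin{equation}\label{count}
2\sum_{i=1}^\ell k_i+\sum_{j=1}^r p_j=s+\ell2^n,\qquad p_j>s\ \text{ for all } j.
\end{equation}
The equality restates \eqref{sum}. The inequality holds because a pair of value at most $s$ could be moved into $A$. Since $2k_i\leq2^n$, we also see that $s>0$ implies $r\geq1$.

\smallskip
Case 1) $s=0$. The set $V^*$ is flexible by Lemma \ref{flex}(2), so $I(V^*)$ has a cube factorization of type $A$ by Lemma \ref{cube}. By \eqref{count} and Proposition \ref{long}, the graph $\bigoplus_{a=1}^\ell\langle a,V\rangle$ supplies the factors for all the quadruples and pairs.

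\smallskip
Case 2) $s>0$ and $(n,s)\neq(3,2)$. Take $T$ and $S$ from Lemma \ref{sets} with $d=p_1$. Apply Proposition \ref{long} to $\bigoplus_{a=1}^\ell\langle a,V\rangle$ with the integers $k_1,\ldots,k_\ell$ and $p_1-s,p_2,\ldots,p_r$, requiring the two factors associated with $p_1-s$ to have union $\langle1,T\rangle$. Replace these two factors with the two $Q_{p_1}$-factors of $\langle1,T\rangle\oplus I(S)$.

The edges still uncovered are those of $I(V^*\setminus S)$. As $V^*\setminus S$ is flexible and has size $\sigma$, this graph has a cube factorization of type $A$.

\smallskip
Case 3) $(n,s)=(3,2)$. By \eqref{count}, every $p_j$ equals $3$ and $3r=2+\sum_i(8-2k_i)$. Hence $r$ is positive and even, and there is a quadruple of value $3$ disjoint from the chosen ones. The maximality of $\sum k_i$ shows that every $k_i$ equals $3$. Thus $3r=2+2\ell$, which gives $\ell\geq2$.

Partition the flexible set $V^*$ into two sets $S,S'$ of size $2$ and independent sets whose sizes are the terms of $A$. The latter sets give the factors required by $A$. By Lemma \ref{three}(1), the graphs $\langle1,V\rangle\oplus I(S)$ and $\langle2,V\rangle\oplus I(S')$ give twelve $Q_3$-factors, which account for two quadruples and two pairs. Finally, $6(\ell-2)+3(r-2)=8(\ell-2)$, so Proposition \ref{long} obtains the remaining factors from $\bigoplus_{a=3}^\ell\langle a,V\rangle$.
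\end{proof}

\begin{ex}
We illustrate Case 2 with a $Q_5$-factorization of $K_{96}$. Here $(n,m,\sigma,s)=(5,3,25,3)$. We encode vectors in binary as the integers of $[0,31]$, with $e_i=2^{i-1}$. Lemma \ref{sets} gives
\[
T=\{8,16\},\qquad S_1=\{1,2,4\},\qquad S_2=\{25,26,28\},
\]
and $\langle1,T\rangle\oplus I(S_1\cup S_2)$ provides two factors. The set $\{0,1,2,3,4,5,10,11,18,19\}$ has the form $\varphi(Z_5)$ and provides four factors by Lemma \ref{zero}. The vectors not yet used in $\langle1,V\rangle$ split into the bases
\[
\{6,7,9,12,17\},\ \{13,14,15,20,28\},\ \{21,22,24,25,30\},\ \{23,26,27,29,31\},
\]
each providing two factors by Lemma \ref{twin}. Those not yet used in $I(V^*)$ split into the bases
\begin{gather*}
\{5,6,7,8,16\},\quad\{9,10,11,12,20\},\quad\{13,14,15,24,29\},\\
\{17,18,19,21,31\},\quad\{3,22,23,27,30\},
\end{gather*}
each providing one factor. Altogether we have $2+4+8+5=19$ factors, as required.
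\end{ex}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $v>1$ satisfy \eqref{nec}. If $v$ is even, then $2^d$ divides $v$, and the components of the factors given by Theorem \ref{main1} form a $Q_d$-system of $K_v$.

If $v$ is odd, then $2^d$ divides $v\cdot\frac{v-1}{d}$ and hence divides $\frac{v-1}d$. So $v\equiv1\pmod{d2^d}$, and a $Q_d$-system of $K_v$ exists by \cite{K81}.
\end{proof}

\section{$Q_d$-factorizations of $\lambda K_{g\times h}$}
For equipartite graphs, the role of $V^*$ passes to the complement of a subspace. Lemmas \ref{flex}(2), \ref{sets}(3) and \ref{three}(2) were stated with this in view.

\begin{proof}[Proof of Theorem \ref{main3}]
The graph $\lambda K_{g\times h}$ has order $gh$ and degree $\lambda(g-1)h$, so the conditions are necessary. Assume that they hold. Write $gh=2^nm$ and $h=2^{n'}m'$ with $m$ and $m'$ odd, and note that $d\leq n$.

Let $B$ be the subgroup of $\Z_m$ of order $m'$. Let $U$ be a subspace of $V$ of dimension $n'$, chosen to consist of even vectors if $n'<n$. Then $P=V\setminus U$ is either empty or contains all odd vectors. Taking the cosets of $B\times U$ as the parts, we get
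\begin{equation}\label{Kgh}
\lambda K_{g\times h}=I(\lambda P)\oplus\G,\qquad
\G=\bigoplus_{i=1}^\beta\langle a_i,P\rangle\oplus\bigoplus_{i=1}^\alpha\langle b_i,V\rangle.
\end{equation}
Here the $a_i$ run $\lambda$ times through the elements of $[1,\ell]$ lying in $B$, and the $b_i$ run $\lambda$ times through those outside $B$. In particular, $\beta=\lambda\frac{m'-1}2$. Put $L=\beta|P|+\alpha2^n$. The degree of our graph is
\begin{equation}\label{deg}
\lambda|P|+2L=m'\lambda|P|+\alpha2^{n+1}\equiv0\pmod d.
\end{equation}
Define $s\in[0,d-1]$ by $s\equiv-L\pmod d$. Then $\lambda|P|\equiv2s\pmod d$. In every use of Proposition \ref{long} below, all the $k_i$ are equal to $d$.

\smallskip
Case 1) $s=0$. The lists $\lambda P$ and $\beta P$ are flexible by Lemma \ref{flex}(2). Since $d$ divides $\lambda|P|$, the graph $I(\lambda P)$ has a $Q_d$-factorization by Lemma \ref{cube}. Since $L-2\alpha d$ is a non-negative multiple of $d$, so has $\G$ by Proposition \ref{long}.

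This case always occurs when $P$ is empty or $d$ is a power of $2$. Indeed, let $\delta$ be the largest power of $2$ dividing $d$. As $\delta\leq n$, it divides $2^n$. By \eqref{deg} it divides $\lambda|P|$, hence also $\beta|P|$ and $L$. If $P$ is empty, then \eqref{deg} shows that the odd part of $d$ divides $L$ as well. In the remaining cases, therefore, $P$ contains all odd vectors and $d\notin\{1,2,4\}$.

\smallskip
Case 2) $s>0$ and $n\geq4$. If $n=4$, then $d=3$ and $s\leq2$. So the sets $T$ and $S$ of Lemma \ref{sets} consist of odd vectors, and they lie in $P$. We claim that
\begin{equation}\label{room}
|T|=d-s\leq\theta_n|P|,\qquad |S|=2s\leq\theta_n\lambda|P|.
\end{equation}
We have $|P|\geq2^{n-1}$. The number $\theta_n2^{n-1}$ equals $8/3$ for $n=4$, equals $6$ for $n=5$, and is at least $2n-2$ for $n\geq6$. This proves the first inequality. It also proves the second, unless $(n,d,s)$ is $(4,3,2)$ or $(5,5,4)$. In these two cases, the congruence $\lambda|P|\equiv2s\pmod d$ rules out $\lambda|P|=2^{n-1}$. Hence $\lambda\geq2$ or $\dim U\leq n-2$, so that $\lambda|P|\geq3\cdot2^{n-2}$. Then $\theta_n\lambda|P|$ is at least $4$ or $9$, respectively, and \eqref{room} follows.

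By \eqref{room} and Lemma \ref{flex}(2), the list $\lambda P\setminus S$ is flexible. Its size is a multiple of $d$, so $I(\lambda P\setminus S)$ has a $Q_d$-factorization. It remains to factorize $\G\oplus I(S)$.

Suppose first that $\beta\geq1$. The graph $\langle a_1,T\rangle\oplus I(S)$ decomposes into two $Q_d$-factors. The list $E=\beta P\setminus T$ is flexible by \eqref{room}, and $|E|+\alpha2^n=L+s-d$ is a multiple of $d$ which is at least $2\alpha d$. So Proposition \ref{long} gives a $Q_d$-factorization of the rest of $\G$.

Suppose now that $\beta=0$. Then $\alpha\geq1$, because $s\neq0$. The integer
\[
L-2\alpha d-(d-s)=\alpha(2^n-2d)-(d-s)
\]
is a non-negative multiple of $d$. Apply Proposition \ref{long} to $\G$ with $d_1=d-s$ and all other $d_j$ equal to $d$, requiring the two $Q_{d-s}$-factors to have union $\langle b_1,T\rangle$. Then replace these two factors with the two $Q_d$-factors of $\langle b_1,T\rangle\oplus I(S)$.

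\smallskip
Case 3) $s>0$ and $n\leq3$. Here $d=n=3$, and $3$ does not divide $\lambda|P|$. Thus $P$ is $V^*$ or the set of odd vectors, and $|P|\equiv1\pmod3$. Also, $3$ divides $(g-1)h$, so it suffices to factorize $K_{g\times h}$ and repeat each factor $\lambda$ times. We may therefore assume that $\lambda=1$ in \eqref{Kgh} and \eqref{deg}. The latter becomes $1+2\beta+\alpha\equiv0\pmod3$, so $\beta\geq1$ or $\alpha\geq2$.

If $\beta\geq1$, then $I(P)\oplus\langle a_1,P\rangle$ has a $Q_3$-factorization by Lemma \ref{three}(2). Otherwise, partition $P$ into two sets of size $2$ and, when $|P|=7$, a basis. Lemmas \ref{three}(1) and \ref{cube} then give a $Q_3$-factorization of $I(P)\oplus\langle b_1,V\rangle\oplus\langle b_2,V\rangle$.

Either way, what remains of \eqref{Kgh} consists of $\beta'$ graphs $\langle a_i,P\rangle$ and $\alpha'$ graphs $\langle b_i,V\rangle$, for some $\alpha',\beta'\geq0$. Its degree $2(\beta'|P|+8\alpha')$ is a multiple of $3$, and $\beta'P$ is flexible. Hence it has a $Q_3$-factorization by Proposition \ref{long}.
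\end{proof}

\end{document}
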